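\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{hyp}{Hypothesis}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\pp}{\mathfrak p}
\newcommand{\ee}{\mathrm e}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{\bf Melnikov theory to all orders without twist or sign conditions:\\
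Puiseux series for periodic and quasi-periodic forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider analytic planar systems, not necessarily Hamiltonian, under a small
periodic or quasi-periodic forcing with a prescribed Bryuno frequency vector.
We define Melnikov functions of all orders without any twist condition. If the
first non-vanishing one has a zero of odd order $n$, we prove that resonant
solutions exist and have a Puiseux expansion with odd denominator at most $n$.
For periodic forcing they exist for all small values of the perturbation
parameter, and the expansion converges. For quasi-periodic forcing they exist,
for both signs of the parameter, outside a set whose measure vanishes to
infinite order at the origin. Examples show that the bound on the denominator is
optimal and that the exceptional set may have positive measure. They also show
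that, in contrast with the periodic case, all the Melnikov functions may vanish
while no resonant solution survives.
\end{abstract}

%=====================================================================
\section{Introduction}\label{sec:1}

In a frame rotating with a resonant orbit, a forced integrable system in the
plane takes the form
\begin{equation}\label{eq:mel}
\dot\beta=h(B)+\e F(\beta,B,\om t),\qquad \dot B=\e G(\beta,B,\om t),
\qquad h(0)=0,
\end{equation}
with $\om\in\R^d$. The orbits which persist are the \emph{response solutions},
that is the quasi-periodic solutions with frequency vector $\om$. For $d=1$
they are the subharmonic solutions. Under the \emph{twist condition}
$h'(0)\ne0$, a subharmonic solution bifurcates from each simple zero of the
Melnikov function $M(\beta)$, the time average of $G(\beta,0,\om t)$ \cite{GH}.

Corsi and Gentile \cite{CG08} treated multiple zeroes for $d=1$. They assume the
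twist condition, and that the first non-vanishing higher order Melnikov function
has a zero of odd order $n$. They obtain a subharmonic solution analytic in
$|\e|^{1/n!}$. If moreover the Newton--Puiseux algorithm meets a simple root,
they give an explicit threshold for $\e$.

For $d\ge2$ small divisors appear, and the perturbation series can no longer be
expected to converge. The same authors \cite{CG15} extended the existence result
to Bryuno frequency vectors. Besides the twist condition they need a \emph{sign
condition}, which involves $\e$ and the first non-zero derivative of the Melnikov
function, and which rules out elliptic behaviour. For the opposite sign, the
results known to us require something more.

Non-degeneracy conditions on the perturbation are imposed in \cite{JS,XLJ}, in
the construction of fractional Lindstedt series \cite{GGG}, and in the study of
degenerate oscillators \cite{SY}. For completely degenerate oscillators with
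arbitrary forcing, Ma and Xu \cite{MX} find one solution for all small $\e$ and
a second one for uncountably many $\e$. Very recently Tong, Qin and Li \cite{TQL}
have removed all conditions on the perturbation, in any dimension and with weak
assumptions on the integrable part. Their theorems concern Hamiltonian systems
and hold for almost every frequency, the excluded frequencies being allowed to
depend on the perturbation.

Our aim is to show that in the plane the odd order of the zero suffices by
itself. We need no twist, no sign condition and no Hamiltonian structure, and the
Bryuno vector $\om$ is prescribed. The results can be summarised as follows.

\begin{itemize}
\item Melnikov functions of all orders can be defined when $h'(0)=0$, and indeed
near any planar equilibrium with nilpotent linear part. The order $n$ of a zero
of the first non-vanishing one counts the complex formal solutions.

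\item If $n$ is odd, there is a real formal solution in powers of $\e^{1/\pp}$,
with $\pp\le n$ odd, and this bound is optimal. For $d=1$ the series converges,
and an explicit existence threshold is available with no assumption on simple
roots.

\item For $d\ge2$ the formal solution is the asymptotic expansion of true
response solutions, for both signs of $\e$. The values of $\e\in(-\delta,\delta)$
to be excluded have measure $O(\delta^k)$ for every $k$, and exponentially small
measure if $\om$ is Diophantine.

\item Values of $\e$ are excluded only if the formal solution is simple and
elliptic. In that case the excluded set may have positive measure, and the
exponent in our estimate cannot be raised.

\item If all the Melnikov functions of a twist system vanish, then for $d=1$ the
whole resonant torus persists. We give an example, with $d=4$ and $\om$
Diophantine, in which they all vanish and there is no response solution for any
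$\e\ne0$.
\end{itemize}

The periodic statements need only classical facts about plane curves \cite{BK}.
The main work is the passage from formal to true solutions for $d\ge2$. It is
delicate when the formal linearisation has a zero eigenvalue. The true eigenvalue
is then smaller than any power of $\e$, so that perturbation theory says nothing
about its resonances with $\om$. In the plane there are two possibilities. If the
other eigenvalue is formally non-zero, both true eigenvalues are real and cannot
resonate. If both are formally zero, we show that the Puiseux series converges.

We use Moser's modifying terms \cite{Mo}, with coefficients in a Banach algebra,
so that one iteration gives both smooth and holomorphic dependence on parameters.
The principle that a nilpotent linearisation forces convergence goes back to
Bryuno \cite{Br}; see also \cite{EFK}. Here we combine it with Artin's
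approximation theorem \cite{Ar}. Starting from a formal branch and prescribing the
spectrum is also the strategy of \cite{TQL}, where the remaining equations are
solved by varying the frequency. We do not treat higher dimensions.

Section \ref{sec:2} introduces the Melnikov functions, and Section \ref{sec:3}
counts the formal solutions and states the results. Section \ref{sec:4} deals with
the small divisors. The theorems are proved in Sections \ref{sec:5} and
\ref{sec:6}, and the examples are given in Appendix \ref{app:A}.

%=====================================================================
\section{Set-up}\label{sec:2}

We study the equation
\begin{equation}\label{eq:X}
\dot x=X(x,\om t,\e),\qquad x\in\R^2,
\end{equation}
where $X$ is real analytic near $\{0\}\times\T^d\times\{0\}$. We assume that
$X(x,\psi,0)=X_0(x)$ does not depend on $\psi$, that $X_0(0)=0$, and that
$L_0:=DX_0(0)$ is nilpotent, possibly zero. Thus $Y:=X-L_0x=O(|x|^2+|\e|)$.

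The system \eqref{eq:mel} has this form, with $x=(\beta-\beta_*,B)$, for any phase
$\beta_*$. The system of \cite{CG08} near an orbit of frequency $p/q$ reduces to
\eqref{eq:mel} with $d=1$ and $\om=1/q$, on subtracting $pt/q$ from the angle.

Set $\partial=\om\cdot\partial_\psi$ and let $\av{\cdot}$ be the average over
$\T^d$. A response solution is given by a real analytic map $x:\T^d\to\R^2$ such
that $\partial x=X(x,\psi,\e)$. We often omit the arguments $\psi,\e$.

We say that a non-decreasing function $g:\mathbb N\to[0,\infty)$ is \emph{of
Bryuno type} if $\sum_j2^{-j}g(2^j)<\infty$. This implies $g(K)=o(K)$.

\begin{hyp}\label{hyp1}
One has $\om\cdot\nu\ne0$ for all $\nu\in\Z^d\setminus\{0\}$, and
$g_0(K):=\max_{0<|\nu|\le K}\log^+|\om\cdot\nu|^{-1}$ is of Bryuno type.
\end{hyp}

For $d=1$ this just means $\om\neq0$. We call $\om$ \emph{Diophantine with
exponent} $\tau>0$ if $|\om\cdot\nu|\ge c|\nu|^{-\tau}$ for some $c>0$ and all
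$\nu\ne0$. Hypothesis \ref{hyp1} is in force throughout.

Let $\cA_\sigma$ be the Banach algebra of Fourier series with norm
$\|a\|_\sigma=\sum_\nu|a_\nu|\ee^{\sigma|\nu|}$. The norm of a vector or a matrix
is the sum of the norms of its entries. Fix $s>0$ such that $X$ is a convergent
power series in $(x,\e)$ with coefficients in $\cA_{3s}$. The truncation of a
formal series $a$ at degree $k$ is written $a^{[k]}$. We write $\ad L$ for the map
$W\mapsto LW-WL$.

Since $L_0$ and $\ad L_0$ are nilpotent and $g_0(K)=o(K)$, the operators
$\partial-L_0$ and $\partial-\ad L_0$ are invertible on functions with zero
average. The inverses are bounded from $\cA_\sigma$ to $\cA_{\sigma'}$ whenever
$\sigma'<\sigma$.

\begin{lemma}\label{lem:formal}
There are unique formal power series $\bar u,\bar Q,\Gamma,\bar L-L_0$ in
$(z,\e)\in\R^2\times\R$, without constant term, with the following properties.
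The coefficients of $\bar u,\bar Q$ have zero average and belong to $\cA_\sigma$
for all $\sigma<3s$, those of $\Gamma,\bar L$ do not depend on $\psi$, and, with
$\bar P=I+\bar Q$,
\begin{equation}\label{eq:formal}
\partial\bar u=X(z+\bar u)-\Gamma,\qquad
\partial\bar P=DX(z+\bar u)\bar P-\bar P\bar L .
\end{equation}
Moreover
\begin{equation}\label{eq:ward}
\bar L\,\av{\bar P^{-1}(I+D_z\bar u)}=\av{\bar P^{-1}}\,D_z\Gamma,\qquad
\tr\bar L=\av{\dive X(z+\bar u)} .
\end{equation}
\end{lemma}

\begin{proof}
The equations \eqref{eq:formal} read
\begin{align*}
(\partial-L_0)\bar u+(\Gamma-L_0z)&=Y(z+\bar u),\\
(\partial-\ad L_0)\bar Q+(\bar L-L_0)&=DY(z+\bar u)\bar P-\bar Q(\bar L-L_0).
\end{align*}
At degree $k$ the first right hand side involves only lower degrees of $\bar u$.
Its average determines $\Gamma$ and its oscillating part determines $\bar u$. The
second equation then determines $\bar L$ and $\bar Q$ in the same way.

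Differentiating the first equation in $z$, we find that
$V=\bar P^{-1}(I+D_z\bar u)$ satisfies $\partial V=\bar LV-\bar P^{-1}D_z\Gamma$.
We also have $\partial\log\det\bar P=\dive X(z+\bar u)-\tr\bar L$. Averaging these
two relations gives \eqref{eq:ward}.
\end{proof}

The proof also gives uniqueness for the equations truncated at any degree, and
for those obtained by replacing $z,\e$ with series in a new variable without
constant term. In particular $\bar u=0$ and $\Gamma=X_0(z)$ for $\e=0$. Hence the
two averaged matrices in the first identity of \eqref{eq:ward} equal $I$ at the
origin.

The bifurcation equation is $\Gamma=(\Gamma_1,\Gamma_2)=0$. Suppose $\Gamma_1\ne0$
and write $\Gamma_1=\e^af$ with $f(z,0)\not\equiv0$. After a linear change of $z$,
if necessary, $f(0,z_2,0)$ has finite order $m$. By the Weierstrass theorem,
$\R[[z,\e]]/(f)$ is a free module of rank $m$ over $\R[[z_1,\e]]$. Let
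\begin{equation}\label{eq:F}
\cF(z_1,\e)=\sum_{k\ge0}\e^kM_k(z_1)
\end{equation}
be the determinant of multiplication by $\Gamma_2$ on this module. Equivalently,
$\cF$ is the product of the values of $\Gamma_2$ at the $m$ roots $z_2$ of $f$. We
call the $M_k$ the \emph{Melnikov functions}. If $\cF\ne0$, we denote by
$\cM=M_\kappa$ the first one which is not identically zero.

\begin{hyp}\label{hyp2}
One has $\Gamma_1\ne0$ and $\cF\ne0$, and $\cM$ has a zero of odd order $n$ at
$z_1=0$.
\end{hyp}

Here are three special cases.
\begin{enumerate}
\item For \eqref{eq:mel} with $h'(0)\ne0$ we have $m=1$. The equation $\Gamma_1=0$
gives $z_2=\bar B(z_1,\e)$, and $\cF=\Gamma_2(z_1,\bar B,\e)$. Up to a shift of the
index, the $M_k$ are the Melnikov functions of \cite{CG08,CG15}. So Hypothesis
\ref{hyp2} is the assumption of Theorems 1 and 4 in \cite{CG08}.
\item If $h$ has a zero of order $m$, then $\cF=\e^m(M^m+O(\e))$. If $M$ has a zero
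of order $l$, then $n=ml$.
\item If $X_0$ has a zero of finite multiplicity $\dim\R[[z]]/(X_0)$, then
$\kappa=0$ and $n$ is this multiplicity. For example, Hypothesis \ref{hyp2} holds
for $\ddot y=\pm y^n+\e\phi(y,\dot y,\om t)$ with $n\ge3$ odd and \emph{any}
analytic $\phi$.
\end{enumerate}

%=====================================================================
\section{Formal Puiseux solutions and main results}\label{sec:3}

A \emph{formal solution} is a pair of power series $\hat z(\eta)$, without constant
term, such that $\Gamma(\hat z(\eta),\e)=0$, where $\e=\pm\eta^\pp$ for some integer
$\pp\geq1$. It gives a formal response solution
$\hat x=\hat z+\bar u(\cdot\,;\hat z,\e)$. Its \emph{multiplicity} is
\[
\mu=\dim_{\mathbb K}\mathbb K[[\zeta_1,\zeta_2]]\big/
\big(\Gamma(\hat z+\zeta,\e)\big)\le\infty,
\]
where $\mathbb K$ is the algebraically closed field of complex Puiseux series.
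In the next lemma formal solutions are regarded as elements of $\mathbb K^2$.

\begin{lemma}\label{lem:count}
Suppose that $\cF\ne0$ and that $\cM$ has order $n$ at the origin. Then there are
exactly $n$ complex formal solutions, counted with multiplicity. If $n$ is odd,
there is a real one, with $\e=\eta^\pp$, such that $\pp\mu$ is odd and
$\pp\mu\le n$.
\end{lemma}

\begin{proof}
Let $f^\flat$ be the Weierstrass polynomial of $f$ in $z_2$, and let $g^\flat$ be
the remainder of $\Gamma_2$ modulo $f^\flat$. Write $\cF=\e^\kappa UW$, with $U$ a
unit and $W$ a Weierstrass polynomial of degree $n$ in $z_1$. Since
$\cF\in(f^\flat,g^\flat)$, the first component of any formal solution is a root of
$W$.

Let $\hat z_1\in\mathbb K$ be a root of $W$. It has positive order, and so have the
roots of $f^\flat(\hat z_1,\cdot,\e)$. Put $z_1=\hat z_1+\zeta_1$. For an
endomorphism of a free $\mathbb K[[\zeta_1]]$-module of finite rank, the order of
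the determinant is the dimension of the cokernel. So the multiplicity of the root
$\hat z_1$ is the dimension of $\mathbb K[[\zeta_1]][z_2]/(f^\flat,g^\flat)$. This
algebra is the direct sum of its local algebras, whose dimensions are the
multiplicities of the formal solutions $(\hat z_1,\hat z_2)$. This proves the first
assertion.

A solution whose least denominator is $\pp$ belongs to a class of $\pp$ distinct
solutions $\hat z(\xi\eta)$, $\xi^\pp=1$, all of the same multiplicity. Thus
$n=\sum\pp\mu$, summed over the classes. Complex conjugation permutes the classes
and preserves $\pp$ and $\mu$. If $n$ is odd, it therefore fixes a class with
$\pp\mu$ odd. This class has an odd number of elements, so one of them is real.
\end{proof}

From now on formal solutions are real. We say that $\hat z$ is \emph{realised} on a
set $\cE$ if for each $\e\in\cE$ there is a response solution $x_\e$, and
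\[
\|x_\e-\hat x^{[k]}(\eta)\|_s=O(\eta^{k+1})\quad\text{for every }k,
\qquad\text{as }\e\to0\text{ in }\cE .
\]
Our main result is the following.

\begin{teo}\label{thm:1}
Assume Hypotheses \ref{hyp1} and \ref{hyp2}. Then there are an odd integer
$\pp\le n$, a number $\e_0>0$ and a measurable set $\cE\subset(-\e_0,\e_0)$ such
that a formal solution in powers of the real root $\eta=\e^{1/\pp}$ is realised on
$\cE$. Moreover:
\begin{itemize}
\item[(a)] $|(-\delta,\delta)\setminus\cE|=O(\delta^k)$ as $\delta\to0$, for every $k$;
\item[(b)] if $\om$ is Diophantine, then
$|(-\delta,\delta)\setminus\cE|\le\exp(-\delta^{-a})$ for some $a>0$ and all small
$\delta$;
\item[(c)] if $d=1$, then $\cE=(-\e_0,\e_0)$ and the series converges.
\end{itemize}
\end{teo}

Theorem \ref{thm:1} follows from a result on individual formal solutions, for which
Hypothesis \ref{hyp2} is not needed. Set
\[
\Delta(\eta)=\det D_z\Gamma(\hat z,\e),\qquad T(\eta)=\av{\dive X(\hat x)} .
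\]
Note that $\mu=1$ if and only if $\Delta\ne0$. The sign of a non-zero series is the
sign of its leading coefficient.

\begin{teo}\label{thm:2}
Assume Hypothesis \ref{hyp1}. Let $\hat z$ be a real formal solution, with
$\e=\pm\eta^\pp$ and $\eta>0$.
\begin{itemize}
\item[(H)] If $\Delta<0$, or if $\Delta>0$ and $T\ne0$, then $\hat z$ is realised
for all small $\eta$.
\item[(S)] If $\Delta=0$, $T\ne0$ and $\mu$ is finite and odd, then $\hat z$ is
realised for all small $\eta$.
\item[(E)] If $\Delta>0$ and $T=0$, then $\hat z$ is realised outside an exceptional
set of values of $\e$, whose part in $|\e|<\delta$ has measure $O(\delta^k)$ for
every $k$. If $\om$ is Diophantine with exponent $\tau$ and $\Delta$ has leading
term $c|\e|^{2b}$, this measure is at most $\exp(-\delta^{-a})$, for each $a<b/\tau$
and $\delta$ small enough.
\item[(N)] If $\Delta=T=0$ and $\mu<\infty$, then $\hat x$ converges to a response
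solution for all small $\eta$. If $\Delta=T=0$ and $\mu=\infty$, then for every $k$
there is a convergent formal solution which agrees with $\hat x$ up to order $k$.
\end{itemize}
\end{teo}

The case left out is $\Delta=0$, $T\ne0$, with $\mu$ even or infinite. For
$\mu=\infty$ true solutions may fail to exist (Appendix \ref{app:A}). We do not know
whether this can happen for finite even $\mu$. Neither case arises in Theorem
\ref{thm:1}, nor for Hamiltonian systems, where $T=0$.

Under the sign condition of \cite{CG15} no value of $\e$ is lost. We thus recover
the existence theorem of that paper, together with an expansion of the solution.

\begin{cor}\label{cor:1}
Consider \eqref{eq:mel} with $h'(0)\ne0$, under Hypotheses \ref{hyp1} and
\ref{hyp2}. For all small $\e$ such that $\e^\kappa h'(0)\cM^{(n)}(0)>0$ there is a
response solution, with an asymptotic expansion in powers of $|\e|^{1/\pp}$ for some
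$\pp\le n$.
\end{cor}

For Hamiltonian systems we obtain two solutions, for every Bryuno vector and every
perturbation.

\begin{cor}\label{cor:2}
Let \eqref{eq:mel} be Hamiltonian, with an analytic Hamiltonian which is
$2\pi$-periodic in $\beta$. Assume $h'(0)\ne0$ and Hypothesis \ref{hyp1}. Then there
are at least two response solutions, distinct modulo $2\pi$, for all $\e$ in a set
$\cE$ satisfying (a) and (b) of Theorem \ref{thm:1}.
\end{cor}

%=====================================================================
\section{Modifying terms and the bifurcation equations}\label{sec:4}

Let $\cB$ be a commutative complex Banach algebra with unit and with an isometric
conjugation. In this section Fourier coefficients are taken in $\cB$. For a power
series $R(y)=\sum_kR_ky^k$ in $y=(y_1,y_2)$, with $R_k\in\cA_{3s}^2$, we set
$\|R\|=\sum_k\|R_k\|_{3s}$. The following is a version of Moser's theorem \cite{Mo}.

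\begin{prop}\label{prop:kam}
Let $g$ be an unbounded function of Bryuno type and let $C_0>0$. There is
$\delta_*=\delta_*(g,s,C_0)>0$ with the following property. Let $L$ be a real
$2\times2$ matrix over $\cB$ such that $|L|\le C_0$ and
\begin{equation}\label{eq:res}
\|(i\om\cdot\nu-L)^{-1}\|,\ \|(i\om\cdot\nu-\ad L)^{-1}\|\le\ee^{g(|\nu|)},
\qquad\nu\ne0 .
\end{equation}
Let $R$ be real, with $\|R\|\le\delta\le\delta_*$. Then there are real $u,Q$ with
entries in $\cA_{2s}$ and zero average, and real $c,\Lambda$ with entries in $\cB$,
all of norm at most $\delta^{1/2}$, such that, with $P=I+Q$,
\begin{equation}\label{eq:kam}
\partial u=(L-\Lambda)u+R(u)-c,\qquad
\partial P=\big(L-\Lambda+DR(u)\big)P-PL .
\end{equation}
If the coefficients of $R(0)$ and $DR(0)$ lie in a closed ideal of $\cB$, so do those
of $u,Q,c,\Lambda$.
\end{prop}

\begin{proof}
Write $w=(u,Q)$ and $\lambda=(c,\Lambda)$. Let $E=(E_1,E_2)$ be the difference of the
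left and right hand sides in \eqref{eq:kam}. Constants $C$ depend only on $g,s,C_0$.

\emph{Parameters.} For $k\geq0$ define
\[
\delta_k=\delta^{(3/2)^k},\quad t_k=\log\frac1{\delta_k},\quad
K_k=\min\{K:g(K)>t_k/10\},\quad s_0=3s,\quad s_{k+1}=s_k-\frac{t_k}{K_k}.
\]
If $2^{j-1}<K_k\le2^j$, then $t_k<10g(2^j)$. As the $t_k$ grow geometrically, their
sum over all such $k$ is at most $30g(2^j)$. Hence
\[
\sum_k\frac{t_k}{K_k}\le60\sum_{2^j\ge K_0}2^{-j}g(2^j)\le s
\]
for small $\delta$, because $K_0\to\infty$ as $\delta\to0$. So $s_k\ge2s$ for all $k$.

\emph{The Newton step.} We start from $w=0$, $\lambda=0$, for which
$\|E\|_{s_0}\le\delta_0$. Suppose that at step $k$
\[
\av w=0,\qquad\|w\|_{s_k}+|\lambda|\le\delta^{1/2},\qquad\|E\|_{s_k}\le\delta_k .
\]
We add $P\xi=(Pv,PW)$ to $w$, and $\lambda'=(c',\Lambda')$ to $\lambda$. Using the
identity $\partial P-(L-\Lambda+DR(u))P=E_2-PL$, the new error is found to be
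\begin{equation}\label{eq:new}
P\big\{\cD\xi+\lambda'+P^{-1}E+Z_1\lambda'+Z_2\xi\big\}+(E_2v,E_2W)
+O\big((\|\xi\|_{s_k}+|\lambda'|)^2\big),
\end{equation}
where
\begin{align*}
\cD\xi&=\big((\partial-L)v,\ (\partial-\ad L)W\big),\\
Z_1\lambda'&=\big((P^{-1}-I)c'+P^{-1}\Lambda'u,\ P^{-1}\Lambda'P-\Lambda'\big),\\
Z_2\xi&=\big(0,\ -P^{-1}D^2R(u)[Pv]\,P\big).
\end{align*}
The operators $Z_1,Z_2$ have norm at most $C\delta^{1/2}$ in every $\cA_\sigma$ with
$0\le\sigma\le s_k$.

Let $\cG$ be the projection on the modes $0<|\nu|<K_k$, followed by $\cD^{-1}$. By
\eqref{eq:res}, its norm on $\cA_{s_k}$ is at most $\delta_k^{-1/10}$. Since
$g(K)=o(K)$, it also has norm at most $C$ from $\cA_{2s}$ to $\cA_s$ and from $\cA_s$
to $\cA_0$. Given constants $\xi_0$ and $\lambda'$, we define $\xi$ by
\[
\xi=\xi_0-\cG(P^{-1}E+Z_1\lambda'+Z_2\xi).
\]
As $(\cG Z_2)^2=0$, this means
$\xi=(1-\cG Z_2)\big(\xi_0-\cG(P^{-1}E+Z_1\lambda')\big)$. Therefore
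\begin{equation}\label{eq:xi}
\|\xi\|_0\le C(|\xi_0|+|\lambda'|+\|E\|_{s_k}),\qquad
\|\xi\|_{s_k}\le C\delta_k^{-1/5}(|\xi_0|+|\lambda'|+\|E\|_{s_k}).
\end{equation}
We fix $\xi_0$ and $\lambda'$ through the linear equations
\[
\xi_0+\av{Q\xi}=0,\qquad
\cD\xi_0+\lambda'+\av{P^{-1}E+Z_1\lambda'+Z_2\xi}=0 .
\]
By the first bound in \eqref{eq:xi}, their homogeneous part is an $O(\delta^{1/2})$
perturbation of the invertible map
$(\xi_0,\lambda')\mapsto(\xi_0,\cD\xi_0+\lambda')$, and the inhomogeneous part is
$O(\delta_k)$. So they have a unique solution, with $|\xi_0|+|\lambda'|\le C\delta_k$.
It follows that $\|\xi\|_{s_k}\le C\delta_k^{4/5}$.

The first equation says that $\av{P\xi}=0$. By the second one and the definition of
$\xi$, the expression in braces in \eqref{eq:new} reduces to the modes $|\nu|\ge K_k$
of $P^{-1}E+Z_1\lambda'+Z_2\xi$. In $\cA_{s_{k+1}}$ these have norm at most
$C\ee^{-t_k}\delta_k^{4/5}$. The new error is therefore at most
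$C\delta_k^{8/5}\le\delta_{k+1}$.

\emph{Conclusion.} The corrections add up to at most $C\delta^{4/5}\le\delta^{1/2}$.
So the iteration continues and converges in $\cA_{2s}$ to a solution. Each step
preserves reality. If $w,\lambda,R(0),DR(0)$ have coefficients in a closed ideal,
then so has $E$. So have the corrections, which are obtained from $E$ by bounded
$\cB$-linear operations.
\end{proof}

We shall apply Proposition \ref{prop:kam} to
\begin{equation}\label{eq:R}
R(y)=\rho^{-1}Y(z+\rho y,\psi,\e),\qquad z=\rho^2z',\quad\e=\rho^2\e',
\end{equation}
where $z',\e'$ are elements of $\cB$ of norm bounded independently of $\rho$. Since
$Y=O(|x|^2+|\e|)$, we have $\|R\|=O(\rho)$, and we fix $\rho>0$ small enough. Whenever
$L-\Lambda=L_0$, the equations \eqref{eq:kam} say that $x=z+\rho u$ satisfies
\begin{equation}\label{eq:mod}
\partial x=X(x)-(L_0z+\rho c),\qquad\partial P=DX(x)P-PL .
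\end{equation}

Choose a non-decreasing function $\ell(K)\ge1$ which tends to infinity so slowly that
$\ell g_0$ is of Bryuno type. Set
\begin{equation}\label{eq:gamma}
g_1(K)=1+\ell(K)g_0(K)+\frac{K}{\log^2(K+\ee^2)},\qquad
\gamma_\nu=\ee^{-g_1(|\nu|)} .
\end{equation}
Then $g_1$ is of Bryuno type, and $\gamma_\nu\le\min\{1,|\om\cdot\nu|/2\}$. Consider a
real $2\times2$ matrix whose eigenvalues have imaginary parts $\pm\vartheta$. We call
it \emph{non-resonant} if
\begin{equation}\label{eq:nr}
|\om\cdot\nu-j\vartheta|\ge\gamma_\nu\qquad\text{for all }\nu\ne0\text{ and }j=1,2 .
\end{equation}
Every matrix with real eigenvalues is non-resonant.

\begin{prop}\label{prop:smooth}
For every integer $r\ge1$ there are $C^r$ maps $\Gamma_*(z,\e)$ and $L_*(z,\e)$,
defined near the origin, whose Taylor polynomials of degree $r$ are $\Gamma^{[r]}$ and
$\bar L^{[r]}$, and which have the following property. If $\Gamma_*(z,\e)=0$ and
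$L_*(z,\e)$ is non-resonant, then there is a response solution with $\av x=z$ and
$\|x\|_{2s}\le C(|z|+|\e|)$.
\end{prop}

\begin{proof}
Let $\Omega$ be the closed unit cube with centre $(0,0,L_0)$ in the space of the real
variables $(z',\e',L)$. Let $\Omega_*$ be the subset where $L$ is non-resonant; it
contains the centre. Take for $\cB$ the quotient of $C^r(\Omega,\C)$ by the closed
ideal of functions whose $r$-jet vanishes on $\Omega_*$.

Let $J$ be the determinant of $i\om\cdot\nu-L$ or of $i\om\cdot\nu-\ad L$. On
$\Omega_*$ we have $|J|\ge\gamma_\nu^4$. Fix a smooth function $\chi$ on $\C$ with
$\chi(w)=1/w$ for $|w|\ge1/2$. Then $\gamma_\nu^{-4}\chi(\gamma_\nu^{-4}J)$ is the
inverse of $J$ in $\cB$, and its norm is at most $(C|\nu|/\gamma_\nu)^C$, with $C$
depending on $r$. By Cramer's rule, \eqref{eq:res} holds with $g$ a multiple of $g_1$.

Apply Proposition \ref{prop:kam} to \eqref{eq:R}. Since $R(0)$ and $DR(0)$ vanish at
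the centre, so do $u,Q,c,\Lambda$. Represent $c$ and $\Lambda$ by real $C^r$ functions
on $\Omega$ of norm $O(\rho^{1/2})$. By the implicit function theorem, the equation
$L=L_0+\Lambda(z',\e',L)$ has a $C^r$ solution $L=L_*(z,\e)$ with $L_*(0,0)=L_0$.
Define
\[
\Gamma_*(z,\e)=L_0z+\rho\,c(z',\e',L_*(z,\e)).
\]
Evaluation at a point of $\Omega_*$ is a continuous homomorphism of $\cB$. So
\eqref{eq:mod} holds whenever $L_*(z,\e)$ is non-resonant, and gives a response
solution if also $\Gamma_*(z,\e)=0$. The bound on $\|x\|_{2s}$ follows from the mean
value theorem, applied to each Fourier coefficient of $u$.

Finally, take the $r$-jet at the centre and substitute for $L$ the Taylor polynomial
of $L_*$. This is a continuous homomorphism from $\cB$ to $\C[z,\e]/(z,\e)^{r+1}$. It
maps $L-\Lambda$ to $L_0$, and hence turns \eqref{eq:kam} into \eqref{eq:formal}
truncated at degree $r$. Uniqueness in Lemma \ref{lem:formal} identifies the Taylor
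polynomials of $\Gamma_*$ and $L_*$.
\end{proof}

%=====================================================================
\section{From formal to true solutions and proof of Theorem \ref{thm:2}}\label{sec:5}

Fix a real formal solution $\hat z$, with $\e=\pm\eta^\pp$. Let $\hat P,\hat L$ be the
series $\bar P,\bar L$ evaluated along it. By \eqref{eq:ward}, $\hat L$ and
$D_z\Gamma(\hat z,\e)$ have the same rank, and
\[
\det\hat L=\Delta\,(1+O(\eta)),\qquad\tr\hat L=T .
\]
We first show that agreement with $\hat z$ up to a fixed order implies agreement to
all orders.

\begin{lemma}\label{lem:asym}
If $\mu<\infty$, there is an integer $N_0$ with the following properties. No other
formal solution agrees with $\hat z$ up to order $N_0$. Any family of response
solutions $x$ such that $\|x\|_{2s}=O(\eta)$ and
$\av x-\hat z^{[N_0]}=O(\eta^{N_0})$ realises $\hat z$.
\end{lemma}

\begin{proof}
In a local algebra of dimension $\mu$, the $\mu$-th power of the maximal ideal is
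zero. Clearing denominators, we find an integer $a\geq0$ such that, in
$\R[[\zeta,\eta]]$,
\begin{equation}\label{eq:loj}
\eta^a\zeta_i^\mu\in\big(\Gamma(\hat z+\zeta,\e)\big)+(\zeta_1,\zeta_2)^{\mu+1},
\qquad i=1,2 .
\end{equation}
Put $N_0=a+1$. If $\hat z+\zeta(\eta)$ is a formal solution and $\zeta$ has finite
order $j$, then \eqref{eq:loj} gives $a+j\mu\ge j(\mu+1)$, that is $j\le a$. This
proves the first assertion.

For the second, put $z=\av x$ and $v=x-z-\bar u^{[k]}(z,\e)$, with $k\ge N_0$. Then
$v$ has zero average. Up to $O(\eta^{k+1})$, the function $(\partial-L_0)v$ is the
oscillating part of $Y(x)-Y(x-v)$. Since $DY=O(\eta)$ on the segment from $x-v$ to $x$,
\[
\|v\|_{\sigma'}\le C(\eta\|v\|_\sigma+\eta^{k+1}),\qquad\sigma'<\sigma\le2s,
\]
with $C$ depending on $k,\sigma,\sigma'$. Using this $k+1$ times we get
$\|v\|_s=O(\eta^{k+1})$. As $\av{X(x)}=0$, it follows that
$\Gamma^{[k]}(z,\e)=O(\eta^{k+1})$.

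Now truncate \eqref{eq:loj} at degree $k$ and evaluate it at
$\zeta=z-\hat z^{[k]}=O(\eta^{a+1})$. We obtain
$\eta^a|\zeta|^\mu\le C(|\zeta|^{\mu+1}+\eta^{k+1})$, and so
$|\zeta|^\mu=O(\eta^{k+1-a})$. Since $k$ is arbitrary, the bounds on $v$ and $\zeta$
prove the assertion.
\end{proof}

\subsection*{The hyperbolic case (H)}

For $k$ large, the determinant $\Delta'$ and the trace $T'$ of $\hat L^{[k]}$ have the
same leading terms as $\Delta$ and, if $T\neq 0$, as $T$. For real $\xi$ we have
$\det(i\xi-\hat L^{[k]})=\Delta'-\xi^2-i\xi T'$. Its modulus is at least $|\Delta'|$ if
$\Delta'<0$, and at least $\min\{\Delta'/2,|T'|\sqrt{\Delta'/2}\}$ if $\Delta'>0$.
Hence $(\partial-\hat L^{[k]})^{-1}$ has norm $O(\eta^{-a})$ on $\cA_{2s}$, with $a$
independent of $k$.

By \eqref{eq:formal}, the substitution $x=\hat x^{[k]}+\hat P^{[k]}y$ leads to an
equation $(\partial-\hat L^{[k]})y=\Phi(y)$, where, in $\cA_{2s}$,
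\[
\Phi(0)=O(\eta^{k+1}),\qquad D\Phi(y)=O(\eta^{k+1}+\|y\|_{2s}).
\]
Take $k\ge2a+N_0+1$. Then $(\partial-\hat L^{[k]})^{-1}\Phi$ is a contraction of the
ball $\|y\|_{2s}\le\eta^{a+1}$ for small $\eta$. Its fixed point is
$O(\eta^{k+1-a})$, and Lemma \ref{lem:asym} applies.

\subsection*{A common reduction for the cases (S) and (E)}

In both cases the discriminant $\mathfrak d=T^2-4\det\hat L$ is non-zero. It is
positive in case (S) and negative in case (E). By the Smith normal form there are
$U,V\in GL_2(\R[[\eta]])$ such that $U\,D_z\Gamma(\hat z,\e)\,V$ is diagonal. Its
entries are $\eta^{a_1},0$ in case (S), and $\eta^{a_1},\eta^{a_2}$ in case (E). Fix
$N\ge N_0$, larger than the $a_i$ and than the order of $\mathfrak d$. Define
\[
\tilde\Gamma(y,\eta)=U\,\Gamma(\hat z+\eta^NVy,\e)\in\R[y][[\eta]]^2 .
\]
For each non-zero diagonal entry we have $\tilde\Gamma_i=\eta^{N+a_i}(y_i+O(\eta))$.

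Let $r>3N$ be an integer, and let $\Gamma_*,L_*$ be given by Proposition
\ref{prop:smooth}. For real $y$ with $|y|\le1$, put
\[
z(y,\eta)=\hat z^{[r]}+\eta^NV^{[r]}y,\qquad
\tilde\Gamma_*(y,\eta)=U^{[r]}\,\Gamma_*(z(y,\eta),\e).
\]
For each $y$, the Taylor polynomial of degree $r$ of $\tilde\Gamma_*$ in $\eta$ is that
of $\tilde\Gamma$. Thus, for each non-zero diagonal entry,
$\eta^{-N-a_i}\tilde\Gamma_{*,i}$ is of class $C^{r-2N}$ and equals $y_i$ at $\eta=0$.
Its Taylor polynomial of degree $r-2N$ at the origin is that of
$\eta^{-N-a_i}\tilde\Gamma_i$. Moreover
\begin{equation}\label{eq:Lstar}
L_*(z(y,\eta),\e)=\hat L^{[N]}+O(\eta^N)\qquad\text{uniformly in }y,
\end{equation}
so the discriminant of this matrix has the same leading term as $\mathfrak d$.

By Proposition \ref{prop:smooth} and Lemma \ref{lem:asym}, $\hat z$ is realised at
those small $\eta$ for which $\tilde\Gamma_*(\cdot,\eta)$ has a zero where the matrix
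\eqref{eq:Lstar} is non-resonant.

\subsection*{The semi-hyperbolic case (S)}

The matrix \eqref{eq:Lstar} has positive discriminant, so it is non-resonant for all
$y$. It remains to find a zero.

Solve $\eta^{-N-a_1}\tilde\Gamma_1=0$ formally for $y_1$, and insert the result in
$\tilde\Gamma_2$. This gives a series $\Theta(y_2,\eta)\in\R[[y_2,\eta]]$, independent
of $r$. The solution $y_1$ vanishes for $y_2=0$, so by the definition of the
multiplicity $\Theta$ has order $\mu$ in $y_2$. Thus $\Theta=y_2^\mu\Theta_1$, where
$\Theta_1(0,\eta)$ has some leading term $c\eta^j$ with $c\ne0$. Since $\mu$ is odd,
\[
\Theta(\pm\eta^{j+1},\eta)=\pm c\,\eta^{\mu(j+1)+j}(1+O(\eta)).
\]
The implicit function theorem allows the same elimination for $\tilde\Gamma_*$. It
gives a $C^{r-2N}$ function $\Theta_*$ with the same Taylor polynomial as $\Theta$.
Choose $r>3N+\mu(j+1)+j$. Then $\Theta_*(\cdot,\eta)$ takes opposite signs at
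$\pm\eta^{j+1}$ for all small $\eta>0$, and so it has a zero between these points.

\subsection*{The elliptic case (E)}

The implicit function theorem gives a $C^{r-2N}$ curve $y(\eta)$, with $y(0)=0$, on
which $\tilde\Gamma_*=0$. Let $\pm\vartheta$, with $\vartheta>0$, be the imaginary parts
of the eigenvalues of \eqref{eq:Lstar} along this curve. Then $-4\vartheta^2$ is the
discriminant, so
\[
\vartheta^2=c\,|\e|^{2b}w(\eta),\qquad w\in C^1,\quad w(0)=1 .
\]
Here $b>0$, because $L_0$ is nilpotent. It follows that $\vartheta^{1/b}$ is a
bi-Lipschitz function of $|\e|$ near $0$. Hence $|\e|$ is a monotone function of
$\vartheta$, H\"older continuous with exponent $\theta=\min\{1,1/b\}$.

For a given $\nu$, the values of $\e$ which violate \eqref{eq:nr} therefore have
measure at most $C\gamma_\nu^\theta$. Since $\gamma_\nu\le|\om\cdot\nu|/2$, such values
occur in $|\e|<\delta$ only if $|\om\cdot\nu|\le4\vartheta\le C\delta^b$. Let
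$K(\delta)$ be the least $|\nu|>0$ with $|\om\cdot\nu|\le C\delta^b$; it tends to
infinity as $\delta\to0$. By \eqref{eq:gamma}, the exceptional set in $|\e|<\delta$ has
measure at most
\[
C\,(C\delta^b)^{\theta\ell(K(\delta))}
\sum_{|\nu|\ge K(\delta)}\exp\Big(-\frac{\theta|\nu|}{\log^2(|\nu|+\ee^2)}\Big).
\]
This is $O(\delta^k)$ for every $k$, since $\ell(K(\delta))\to\infty$. In the
Diophantine case $K(\delta)\ge c\delta^{-b/\tau}$, and the bound is smaller than
$\exp(-\delta^{-a})$ for each $a<b/\tau$ and small $\delta$.

\subsection*{The nilpotent case (N)}

We use Artin's theorem \cite[Theorem 1.2]{Ar} in the following form. Suppose that a
finite system of real analytic equations $\Psi(\eta,w)=0$ has a real formal solution
$\hat w(\eta)$ with $\hat w(0)=0$. Then for every $k$ it has a real convergent solution
which agrees with $\hat w$ up to order $k$.

Let $O_\phi$ be the rotation through the angle $\phi$, and set
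\[
L(\sigma,\phi)=O_\phi\begin{pmatrix}0&\sigma\\0&0\end{pmatrix}O_{-\phi}.
\]
The matrix $\hat L$ is nilpotent. Its kernel contains a vector with entries in
$\R[[\eta]]$ which does not vanish at $\eta=0$, and we may normalise this vector to be
$(\cos\hat\phi,\sin\hat\phi)$. Hence $\hat L=L(\hat\sigma,\hat\phi)$ for some
$\hat\sigma,\hat\phi\in\R[[\eta]]$.

Let $\cB$ be the algebra of bounded holomorphic functions of $(z',\e',\sigma,\phi)$ on
the unit polydisc with centre $(0,0,\hat\sigma(0),\hat\phi(0))$. For $L=L(\sigma,\phi)$
we have $L^2=0$ and $(\ad L)^3=0$ identically. So \eqref{eq:res} holds with $g$ a
multiple of $g_1$. Proposition \ref{prop:kam}, applied to \eqref{eq:R}, now gives real
\emph{analytic} functions $u,Q,c,\Lambda$ of $(z,\e,\sigma,\phi)$, which vanish at the
centre. By \eqref{eq:mod}, $z+\rho u$ is a response solution whenever
\begin{equation}\label{eq:bif}
L(\sigma,\phi)-\Lambda=L_0,\qquad L_0z+\rho c=0 .
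\end{equation}

We claim that $(\hat z,\pm\eta^\pp,\hat\sigma,\hat\phi)$ solves \eqref{eq:bif}
formally. Substituting these series in $u,Q,c,\Lambda$, we get a solution of
\eqref{eq:kam} in powers of $\eta$, without constant term and with $\av u=0$,
$\av Q=0$. Such a solution is unique. Indeed, as in Lemma \ref{lem:formal}, at each
order the first equation determines $u,c$ and then the second determines $Q,\Lambda$.
But by \eqref{eq:formal} another such solution is
\[
u=\rho^{-1}(\hat x-\hat z),\qquad Q=\hat P-I,\qquad
c=-\rho^{-1}L_0\hat z,\qquad\Lambda=\hat L-L_0 .
\]
The two coincide, which proves the claim.

By Artin's theorem, \eqref{eq:bif} with $\e=\pm\eta^\pp$ has convergent solutions
$(z,\sigma,\phi)(\eta)$ which agree with the formal one up to any given order $k$. Each
of them yields a response solution analytic in $\eta$. By uniqueness in Lemma
\ref{lem:formal}, $z(\eta)$ is a formal solution and the associated series is the Taylor
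series of this response solution. If $\mu<\infty$ and $k\ge N_0$, then $z=\hat z$ by
Lemma \ref{lem:asym}, so that $\hat x$ converges. This completes the proof of Theorem
\ref{thm:2}.\qed

%=====================================================================
\section{Proof of Theorem \ref{thm:1} and of its consequences}\label{sec:6}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Lemma \ref{lem:count} gives a real formal solution $\hat z(\eta)$, with $\e=\eta^\pp$,
such that $\pp\le n$ and both $\pp$ and $\mu$ are odd. For negative $\e$ we use
$\hat z(-\eta)$, with $\e=-\eta^\pp$. Since $\mu$ is finite and odd, each of the two
falls under one of the cases of Theorem \ref{thm:2}. This proves (a) and (b).

If $d=1$, the inverse of $\partial-L_0$ is bounded on the functions in $\cA_{2s}$ with
zero average. By the analytic implicit function theorem, $\bar u$ and $\Gamma$ converge.
Then $\hat z$ converges, by Artin's theorem and the first assertion of Lemma
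\ref{lem:asym}. This proves (c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:1}]
Here $\cF=\Gamma_2(z_1,\bar B,\e)$. Hence
$\Delta=-\partial_{z_2}\Gamma_1\,\partial_{z_1}\cF$ along any formal solution, and
$\partial_{z_2}\Gamma_1=h'(0)+O(\eta)$. Write $\cF=\e^\kappa UW$ as in Lemma
\ref{lem:count}, so that $U(0,0)=\cM^{(n)}(0)/n!$.

Fix the sign of $\e$. The real Puiseux series in $|\e|$ form a real closed field, over
which $W$ is monic of odd degree. At the largest of its roots of odd multiplicity we
have $W'\ge0$. The corresponding formal solution has $\pp\le n$ and $\mu$ odd, and the
sign condition gives $\Delta\le0$. So it falls under (H), (S) or (N).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:2}]
The recursion of Lemma \ref{lem:formal} can be carried out in powers of $(z_2,\e)$
only, with coefficients which are analytic and periodic in $z_1=\beta$. By uniqueness,
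expanding these coefficients at any $\beta_*$ gives the local series. So the $M_k$ are
analytic periodic functions.

Let $H$ be the Hamiltonian, so that $X=(\partial_BH,-\partial_\beta H)$, and set
$S=\av{H(z+\bar u)}-\av{\bar u_2\,\partial\bar u_1}$. Integrating by parts and using
\eqref{eq:formal}, we get $dS=\Gamma_1\,dz_2-\Gamma_2\,dz_1$. Hence
$\cF=-\frac{d}{dz_1}S(z_1,\bar B(z_1,\e),\e)$, and every $M_k$ has zero mean.

If $\cF\ne0$, then $\cM$ has at least two zeroes of odd order on the circle, and we
apply Theorem \ref{thm:1} at both. If $\cF=0$, then $(\beta_*,\bar B(\beta_*,\e))$ is a
formal solution with $\Delta=T=0$ for every $\beta_*$, and we apply Theorem
\ref{thm:2}(N) at two values of $\beta_*$. In either case the two solutions have
different limits as $\e\to0$.
\end{proof}

We close with an elementary remark on the periodic case. It gives an explicit existence
threshold without the simple root required in Theorems 2 and 3 of \cite{CG08}.

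Let $d=1$ and assume Hypothesis \ref{hyp2}. Choose a closed polydisc $|z_1|\le\rho_1$,
$|z_2|\le\rho_2$, $|\e|\le\rho_3$, near which $\bar u$ and $\Gamma$ are holomorphic and
solve the first equation in \eqref{eq:formal}. Require also that $f\ne0$ for
$|z_2|=\rho_2$, and that $f(0,\cdot,0)$ vanishes only at the origin. Such radii are
provided by the contraction estimate and Rouch\'e's theorem. Then $\cF$ is holomorphic
for $|z_1|\le\rho_1$, $|\e|\le\rho_3$. Let $K_*$ be an upper bound for
$|\e^{-\kappa}\cF|$ there.

\begin{prop}\label{prop:expl}
Set $\varrho=|\cM^{(n)}(0)|\rho_1^n/(4\,n!\,K_*)$. Then there is a periodic response
solution for all real $\e$ with $0<|\e|\le\rho_3\varrho^{n+1}$.
\end{prop}

\begin{proof}
Cauchy's estimates give $\varrho\le1/4$. They also show that, at
$z_1=\pm\varrho\rho_1$, the function $\e^{-\kappa}\cF$ differs from
$\cM^{(n)}(0)z_1^n/n!$ by at most $\frac83K_*\varrho^{n+1}$. The latter term has modulus
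$4K_*\varrho^{n+1}$. So $\cF(\cdot,\e)$ changes sign, and has a real zero of odd order.

As in Lemma \ref{lem:count}, this order is the sum of the multiplicities of the common
zeroes of $f$ and $\Gamma_2$ which lie above it. The non-real ones come in conjugate
pairs, so one of them is real.
\end{proof}

This threshold is not a radius of convergence, and no lower bound on the radius can
depend on these data alone. For instance, the equilibria of $\dot\beta=B-\e$,
$\dot B=\e(\sin^3\beta-B(B-b))$ satisfy $\sin^3\beta=\e(\e-b)$. They are singular at
$\e=b$, and $b\ne0$ can be arbitrarily small.

\appendix
%=====================================================================
\section{On the optimality of the results}\label{app:A}

\subsection*{The denominator and the parity of $n$}

Let $m,l$ be odd and consider
\[
\dot\beta=B^m-\e,\qquad\dot B=\e(\sin^l\beta-B).
\]
Here $\bar u=0$, $\Gamma=X$ and $n=ml$. The only real formal solution has
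$B=\e^{1/m}$ and $\sin\beta=\e^{1/n}$. So the bound $\pp\le n$ is attained for every odd
$n$, already for twist systems ($m=1$).

For even $n$, the system $\dot\beta=B-\e$, $\dot B=\e(\sin^n\beta+B^2)$ has no response
solution with $\e\ne0$. Indeed, averaging the second equation gives $B\equiv0$, whereas
averaging the first gives $\av B=\e$.

\subsection*{The exceptional set}

Let $d\ge2$ and let $\om$ be Diophantine with exponent $\tau=d-1$. Consider the
following system of the form \eqref{eq:X}:
\[
\dot\beta=B,\qquad\dot B=\e(-\beta+\phi(\om t)),\qquad
\phi(\psi)=\sum_{\nu\ne0}\ee^{-|\nu|}\ee^{i\nu\cdot\psi}.
\]
Here $\Gamma=(z_2,-\e z_1)$, so that $n=1$, $\Delta=\e$, $T=0$ and $b=1/2$. A response
solution must satisfy $(\e-(\om\cdot\nu)^2)\beta_\nu=\e\,\ee^{-|\nu|}$ for all $\nu\neq0$.
Hence there is none with $\sup|\beta|\le1$ if
\[
(\om\cdot\nu)^2\le\e<(\om\cdot\nu)^2(1+\ee^{-|\nu|}).
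\]
By Dirichlet's theorem and the Diophantine condition, for each small $\delta$ there is
$\nu$ such that $|\nu|\le C\delta^{-1/(2\tau)}$ and
$c\delta\le(\om\cdot\nu)^2\le\delta/2$. So the exceptional set in $(0,\delta)$ has
measure at least $\exp(-C'\delta^{-b/\tau})$.

Therefore Theorem \ref{thm:1} does not hold for all small $\e$, nor even for almost all.
The range $a<b/\tau$ in Theorem \ref{thm:2}(E) cannot be extended to any $a>b/\tau$.

\subsection*{Vanishing of all the Melnikov functions}

\begin{prop}\label{prop:counter}
Let $\om=(1,2^{1/4},2^{1/2},2^{3/4})$. There are real analytic functions $\phi,\chi$ on
$\T^4$ such that all the Melnikov functions of the twist system
\[
\dot\beta=B+\e\chi(\om t)B,\qquad\dot B=\e(-B+\phi(\om t))
\]
vanish identically, while there is no response solution for any $\e\ne0$.
\end{prop}

\begin{proof}
Taking norms in $\mathbb Q(2^{1/4})$ shows that $|\om\cdot\nu|\ge c|\nu|^{-3}$. By
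Khintchine's transference theorem \cite[Chapter V]{Ca}, for $K\geq1$ every interval of
length $K^{-3}$ in $[0,1]$ then contains a number $\om\cdot\nu$ with $|\nu|\le CK$. So
for each $j\ge1$ we can choose $\nu_j$, with $|\nu_j|\le C'j$, such that
$a_j:=\om\cdot\nu_j=t_j^{-2}$ for some $t_j\in[j,j+1/2]$. Define
\[
S(\e)=\prod_{j\ge1}\frac{\e^2}{\e^2+a_j^2},\qquad
c_j=\prod_{i\ne j}\Big(1-\frac{t_j^4}{t_i^4}\Big)^{-1}.
\]
Then $S(\e)>0$ for $\e\ne0$, and $S(\e)=O(\e^k)$ for every $k$.

The quantity $-j^{-1}\log|c_j|$ is a Riemann sum for
\[
\int_0^\infty\log|1-y^{-4}|\,dy=\pi .
\]
The integrand is integrable, and monotone on $(0,1)$ and on $(1,\infty)$. Since
$|t_i-t_j|\ge1/2$, each of the terms nearest to $0$ and $1$ contributes
$O(j^{-1}\log j)$. So the sums converge to the integral, and $|c_j|=\ee^{-\pi j+o(j)}$.

Expand the partial products of $S$ in partial fractions. The coefficients are partial
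products of the $c_j$ over $i\le J$, with $J\ge j$, and so are bounded by $|c_j|$ in
modulus. By dominated convergence,
\[
S(\e)=\sum_jc_j\frac{\e^2}{\e^2+a_j^2}.
\]
Now set
\[
\phi=\sum_j\sqrt{2|c_j|}\,\cos(\nu_j\cdot\psi),\qquad
\chi=\sum_j\operatorname{sign}(c_j)\sqrt{2|c_j|}\,\cos(\nu_j\cdot\psi).
\]
These functions are analytic, because $|\nu_j|\le C'j$.

For $\e\ne0$ the second equation has a unique bounded solution, with Fourier
coefficients $B_\nu=\e\phi_\nu/(\e+i\om\cdot\nu)$. It satisfies $\av B=0$ and
$\av{\chi B}=S(\e)$. Thus $\dot\beta$ has average $\e S(\e)\ne0$, and no response
solution exists.

The same computation with formal series gives $\Gamma=(z_2+\e\hat S,-\e z_2)$, where
$\hat S$ is obtained by expanding each partial fraction in powers of $\e$. Since
$\sum_j|c_j|a_j^{-k}<\infty$ for all $k$, the series $\hat S$ is the asymptotic
expansion of $S$. Hence $\hat S=0$, and so $\cF=0$.
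\end{proof}

In this example every phase gives a formal solution, with $\Delta=0$, $T=-\e$ and
$\mu=\infty$, and none of them is realised.

%=====================================================================
\end{document}
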